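\documentclass[english]{amsart}
\usepackage{babel}
\usepackage{amsmath,amssymb}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\PN}{{\mathbb P}}
\newcommand{\KC}{{\mathbb C}}
\newcommand{\KQ}{{\mathbb Q}}
\newcommand{\Gr}{{\rm Gr}}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{abs}[theorem]{}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Limits of Hermitian symmetric spaces with a simple pole}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

A conjecture going back to the work of Kodaira and Spencer from 1958 says that the complex structure of an irreducible Hermitian symmetric space $S$ of compact type cannot jump (see \cite{KS} and the introduction of \cite{HM}). This means: if
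\[\pi: \X \longrightarrow \Delta\]
is a proper holomorphic submersion onto the unit disc with fibers $X_t \simeq S$ for $t \not= 0$, then $X_0 \simeq S$. Siu proved this for the projective space (\cite{Siu}) and Hwang for quadrics (\cite{Hwang}). Hwang and Mok proved it for every $S$ under the assumption that $X_0$ is K\"ahler (\cite{HM}). Without that assumption $X_0$ is only known to be Moishezon. It might contain curves of degree zero or of negative degree, so that a line of $X_t$ could break up in the limit. For Grassmannians, Lagrangian Grassmannians, spinor varieties and the two exceptional spaces we know of no published result allowing a non-K\"ahler limit. The recent theorem of Li (\cite{Li}) needs no K\"ahler assumption, but concerns manifolds of non-negative Kodaira dimension.

\vspace{0.2cm}

In this paper we assume nothing about $X_0$, and bound instead the speed at which the family degenerates. Choose a trivialization $\X \setminus X_0 \simeq S \times \Delta^*$. Every holomorphic vector field $\xi$ on $S$ then becomes a vector field on $\X \setminus X_0$. After a finite base change the trivialization may be chosen meromorphic (see \cite{Li}, \S 4), and these fields have poles of finite order along $X_0$. We say that the family has a {\em simple pole} if, for some trivialization, $t\xi$ is holomorphic on $\X$ for all $\xi$. This is the first order at which a jump can occur. The jump from $\PN_1 \times \PN_1$ to the second Hirzebruch surface is of this kind, and so is the only jump of a rational homogeneous manifold with $b_2 = 1$ in the K\"ahler category, found by Pasquier and Perrin (see Example~\ref{jumps}). For irreducible Hermitian symmetric spaces we prove

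\vspace{0.2cm}

\noindent {\bf \ref{main}~Theorem. }{\em Let $S$ be an irreducible Hermitian symmetric space of compact type and $\X \to \Delta$ a smooth family of compact complex manifolds with $X_t \simeq S$ for $t \not= 0$. If the family has a simple pole, then $X_0 \simeq S$.}

\vspace{0.2cm}

\noindent This is not the full conjecture: poles of higher order remain open (see Remark~\ref{higher}). In geometric terms the theorem rules out all limits coming from a deformation to the normal cone, however singular the center is and whatever non-projective modifications are performed afterwards:

\vspace{0.2cm}

\noindent {\bf \ref{cone}~Corollary. }{\em Let $Z \subset S$ be an irreducible subvariety. Assume that a smooth family $\X \to \Delta$ of compact complex manifolds is obtained from the blow-up of $S \times \Delta$ along $Z \times \{0\}$ by a bimeromorphic map which is an isomorphism over $\Delta^*$, and that $X_0$ is the transform of the exceptional divisor dominating $Z$. Then $X_0 \simeq S$.}

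\vspace{0.2cm}

The proof replaces Mori's bend-and-break, which is not available on $X_0$, by Hartogs' theorem. A simple pole gives a $\KC^*$-action on $\X$, and a component $Z$ of the fixed locus which is at the same time a submanifold of $S$. A rational curve in $S$ meeting $Z$ sweeps out a map $\KC^2 \setminus \{0\} \to \X$, and we ask whether this map extends to the origin. We show that it does for some curves, then for some line, and finally for all lines not tangent to $Z$. This determines the tangent spaces of $Z$ well enough to extend the $G$-structure of $S$ to $X_0$. The last step, recognizing $S$ by its $G$-structure, is taken from \cite{HM}. Limits of vector fields already play a central role in \cite{Siu}, and the attracting cells we use are those of Bia\l ynicki-Birula (\cite{BB}).


\section{Lines on Hermitian symmetric spaces}

We begin with the facts on $S$ that will be needed, and prove a statement on linear sections of its variety of lines through a point.

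\begin{abs} \label{notation}
{\bf Notations and Conventions.} For a vector space $E$, the space of lines in $E$ is ${\bf P}(E)$. Throughout, $S$ is an irreducible Hermitian symmetric space of compact type of dimension $n$, and $\sO(1)$ is the ample generator of its Picard group. We put $V = H^0(S, \sO(1))$ and consider $S \subset {\bf P}(V^*)$. For $z \in S$, let $H_z \subset {\rm GL}(T_zS)$ be the image of the isotropy group of $z$ in ${\rm Aut}^0(S)$. It is connected, reductive and contains the scalars. These groups define a reduction of the frame bundle of $S$, called the {\em $H$-structure}.

The directions of lines through $z$ form a connected submanifold $\sC_z \subset {\bf P}(T_zS)$, which spans $T_zS$ and is the closed orbit of $H_z$. Since the conjecture is known for projective spaces and quadrics (\cite{Siu}, \cite{Hwang}), {\em we exclude these two cases}. Then $\sC_z$ is a Segre variety $\PN_a \times \PN_{a'}$ if $S$ is a Grassmannian, a Grassmannian $\Gr(2,m)$ if $S$ is a spinor variety, and the spinor tenfold or the Cayley plane in the two exceptional cases. If $S$ is a Lagrangian Grassmannian, then $\sC_z$ is a second Veronese variety and contains no lines (see \cite{HM}, \S 2, or \cite{LM}).
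\end{abs}

\begin{abs} \label{charts}
{\bf Harish-Chandra charts.} For $z \in S$ there is an open embedding $e: T_zS \to S$ with $e(0) = z$ and $de_0 = {\rm id}$, such that translations and homotheties of $T_zS$ extend to automorphisms of $S$. By the polysphere theorem (\cite{Wolf}), every $v \not= 0$ in $T_zS$ can be written as $v = v_1 + v'$ in such a way that $s \mapsto e(sv_1)$ parametrizes a line and
\[(s,s') \longmapsto e(sv_1 + s'v')\]
extends to a morphism $\PN_1 \times \PN_1 \to S$.
\end{abs}

\begin{abs} \label{adjacent}
{\bf The geometry of $\sC_z$.} Assume that $S$ is not a Lagrangian Grassmannian, so that ${\rm Aut}^0(S)$ is simply laced. Write $T = T_zS$, $H = H_z$ and $\sC = \sC_z$. Two distinct points of $\sC$ are {\em adjacent} if the line joining them lies in $\sC$. If two distinct points $\tau, \gamma$ are not adjacent, then the conics in $\sC$ through them sweep out a smooth quadric $Q(\tau,\gamma)$. It has dimension $2$, $4$, $6$, $8$ in the four cases of \ref{notation}, and it is the intersection of $\sC$ with its own linear span. The stabilizer in $H$ of such a quadric, or of a line in $\sC$, is a parabolic subgroup acting transitively on it (these are Tits transforms, see \cite{LM}).

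Fix a maximal compact subgroup $H_c \subset H$. For any maximal torus of $H_c$, the weight spaces of $T$ are root spaces of ${\rm Aut}^0(S)$. They are points of $\sC$, and we call them {\em weight points}. Conjugating the corresponding coroots by $H_c$, we get an $H_c$-equivariant map $\tau \mapsto h_\tau$ from $\sC$ to the Lie algebra of $H$ with the following properties:
\begin{enumerate}
\item The operator $h_\tau$ on $T$ is Hermitian with eigenvalues $0,1,2$, and the eigenspace for $2$ is $\tau$.
\item If $\tau \not= \alpha$ are weight points, then $h_\tau$ acts on $\alpha$ by $1$ if they are adjacent, and by $0$ otherwise.
\item Every line in $\sC$ through $\tau$ and every quadric $Q(\tau,\gamma)$ is invariant under the flow of $h_\tau$.
\end{enumerate}
The first two are read off the root system. For the third, note that the stabilizer of the line or quadric contains a Borel subgroup fixing $\tau$, and that $h_\tau$ belongs to the radical of the stabilizer of $\tau$.
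\end{abs}

\begin{proposition} \label{grading}
In the situation of \ref{adjacent}, let $F \subset T$ be a proper subspace and $\sC' = \sC \cap {\bf P}(F)$. Assume:
\begin{enumerate}
\item[(a)] If two distinct points $\tau, \gamma \in \sC'$ are not adjacent, then $Q(\tau,\gamma) \subset \sC'$.
\item[(b)] There is an integer $k \ge 1$ such that, for every $\alpha \in \sC \setminus \sC'$, the points of $\sC'$ adjacent to $\alpha$ form a linear space of dimension $k-1$.
\end{enumerate}
Then some one-parameter subgroup of $H$ acts trivially on the linear span of $\sC'$ and with weight one on a complement.
\end{proposition}

\begin{proof}
Let $\tau \in \sC'$. By (a), every other point of $\sC'$ is joined to $\tau$ by a line or a quadric $Q(\tau,\gamma)$ inside $\sC'$. Hence the flow of $h_\tau$ preserves $\sC'$.

Choose a maximal subset $A \subset \sC'$ such that the $h_\tau$, $\tau \in A$, commute. The elements $\sqrt{-1}\,h_\tau$, $\tau \in A$, generate a compact torus $R_1 \subset H_c$ preserving $\sC'$. Let $R \supset R_1$ be a maximal torus. By \ref{adjacent}~(1), the points of $A$ are weight points for $R$; in particular $A$ is finite. If $\tau \in \sC'$ is fixed by $R_1$, then $h_\tau$ commutes with $R_1$, and $\tau \in A$ by maximality. So $A$ is the set of fixed points in $\sC'$, both for $R_1$ and for $R$. We compute the eigenvalues of
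\[h = \sum_{\tau \in A} h_\tau\]
on the weight points.

Let $\alpha \not\in \sC'$ be a weight point; one exists since $F \not= T$. The linear space in (b) is $R_1$-invariant with finitely many fixed points, hence has exactly $k$ of them. By \ref{adjacent}~(2), $h$ acts on $\alpha$ by $k$.

On $\tau \in A$ it acts by $2 + \nu(\tau)$, where $\nu(\tau)$ is the number of points of $A$ adjacent to $\tau$. We claim that $\nu$ is constant. If $\tau,\gamma \in A$ are adjacent, the difference of their weights is a root of $H$, whose ${\rm SU}(2)$ acts transitively on the line $l \subset \sC'$ joining them. The span of the $h_\delta$, $\delta \in l$, is invariant under this group and contains the coroot $h_\tau - h_\gamma$. It therefore contains the whole $\mathfrak{sl}_2$, and the ${\rm SU}(2)$ preserves $\sC'$. Its Weyl reflection normalizes $R$, hence permutes $A$, and it exchanges $\tau$ and $\gamma$. This gives $\nu(\tau) = \nu(\gamma)$. If $\tau,\gamma \in A$ are distinct and not adjacent, the points of $Q(\tau,\gamma) \subset \sC'$ adjacent to both form a non-empty $R$-invariant projective set. It contains a fixed point, which lies in $A$, and the claim follows.

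The $k$ points of $A$ adjacent to $\alpha$ are adjacent to each other, so $c = 2 + \nu > k$. Thus $h$ has just two eigenvalues $c$ and $k$, and the eigenspace $T_c$ is spanned by $A$. If $\sC'$ were not contained in ${\bf P}(T_c)$, the flow of $h$ would produce a point of $\sC' \cap {\bf P}(T_k)$. This $R_1$-invariant projective set would contain a fixed point not in $A$, which is impossible. Hence $T_c$ is the span of $\sC'$. Since $H$ contains the scalars, $(h-c)/(k-c)$ generates the required subgroup.
\end{proof}

\begin{abs} \label{recognize}
{\bf Recognizing $S$.} We will use the following remark twice. If $U$ is connected and a holomorphic function on $U \times \Delta^*$ extends holomorphically near one point of $U \times \{0\}$, then it extends to $U \times \Delta$. Indeed, its negative Laurent coefficients vanish on an open subset of $U$.

Let $\X \to \Delta$ be a proper submersion with $\X \setminus X_0 \simeq S \times \Delta^*$. {\em If the $H$-structure of the fibers $X_t$, $t \not= 0$, extends holomorphically to a neighborhood in $\X$ of one point of $X_0$, then $X_0 \simeq S$.} This is the argument of \cite{HM}, \S 1. The structure is a section of a bundle with affine fiber ${\rm GL}_n/H$, so it extends to all of $\X$ by the remark. A limit of integrable $H$-structures is integrable (\cite{HM}, Proposition~2). Finally $X_0$ is diffeomorphic to $S$, and a simply connected compact complex manifold with an integrable $H$-structure is isomorphic to $S$ by Ochiai's theorem (\cite{Ochiai}; \cite{HM}, Proposition~3).
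\end{abs}


\section{Families with a simple pole}

From now on $\pi: \X \to \Delta$ is a proper holomorphic submersion, and we write $t$ for the function $\pi$. We fix an isomorphism $\X \setminus X_0 \simeq S \times \Delta^*$ over $\Delta^*$ such that $t\xi$ is holomorphic on $\X$ for every $\xi \in H^0(S,T_S)$. Gluing with $S \times (\PN_1 \setminus \{0\})$, we obtain a compact manifold $\overline{\X}$ over $\PN_1$. Its part over $\KC$ will again be called $\X$.

\begin{abs} \label{L}
{\bf The projection to $S$.} The irreducible representation $H^0(S,-K_S)$ is spanned by exterior products of $n$ vector fields. Its elements therefore extend meromorphically to $\X$. Since $-K_S$ is very ample, the trivialization is a bimeromorphic map $\overline{\X} \dashrightarrow S \times \PN_1$.

Hence $\sO(1)$ extends to a line bundle $L$ on $\X$, and the elements of $V$ extend to meromorphic sections of $L$. Multiplying them by a common power of $t$, we may assume that all of them are holomorphic and that not all vanish on $X_0$. Their common zero set $W$ is a proper analytic subset of $X_0$, and the projection to $S$ extends to a holomorphic map
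\[\varphi: \X \setminus W \longrightarrow S.\]
By Ehresmann's theorem, $H^2(X_0,\KQ)$ is one-dimensional and spanned by $c_1(L)$.

Since $T_S$ is globally generated, the assumption applies to local vector fields as well: if $\xi$ is holomorphic near $\varphi(x)$, then $t\xi$ is holomorphic near $x$.
\end{abs}

\begin{lemma} \label{action}
The action $\lambda \cdot (y,t) = (y,\lambda t)$ of $\KC^*$ on $S \times \KC^*$ extends holomorphically to $\X$. It lifts to $L$ in such a way that the sections in $V$ are invariant. Every orbit in $X_0$ has limits for $\lambda \to 0$ and $\lambda \to \infty$.
\end{lemma}

\begin{proof}
Take a general point $x \in X_0 \setminus W$, near which $\varphi|_{X_0}$ has constant rank $d$. Choose coordinates $y_1, \dots, y_n$ on $S$ such that the local image is given by $y_j = 0$, $j > d$. Near $x$ we have $y_j = th_j$ for $j > d$, with holomorphic $h_j$. The field $t\,\partial/\partial y_j$ is holomorphic. It sends $h_j$ to $1$ and annihilates $t$, $y_1, \dots, y_d$ and the other $h_i$. Hence $y_1, \dots, y_d, h_{d+1}, \dots, h_n, t$ are coordinates near $x$. In these coordinates the generator of the action is
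\[t \frac{\partial}{\partial t} - \sum_{j > d} h_j \frac{\partial}{\partial h_j}.\]
So this meromorphic vector field has no pole along $X_0$. It is then holomorphic on $\overline{\X}$, and its flow extends the action.

The divisor of a non-zero section $s_0 \in V$ is invariant, and so are the functions $s/s_0$, $s \in V$. This gives the lift to $L$. The action extends to a meromorphic map $\PN_1 \times \overline{\X} \dashrightarrow \overline{\X}$, since it does so on $S \times \PN_1$. Therefore every orbit map extends to $\PN_1$.
\end{proof}

\begin{abs} \label{fixed}
{\bf Fixed points.} The fixed locus of $\KC^*$ in $\X$ is a compact submanifold of $X_0$. Near a fixed point $p$ the action is linear: there is a polydisc centered at $p$ whose coordinates are homogeneous, and we may take $t$, of weight one, as one of them. We call this a {\em chart at $p$}. Let $T_p^+$ be the subspace on which all coordinates of weight $\le 0$ vanish. By means of the action, the inclusion of its part in the polydisc extends to an injective equivariant holomorphic map
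\[\iota_p: T_p^+ \longrightarrow \X.\]

With respect to a homogeneous local generator of $L$, the sections in $V$ are functions of one and the same weight $\mu(p)$, which is locally constant on the fixed locus. They have no common zero on the $t$-axis outside $p$. Hence $\mu(p) \ge 0$, and $\mu(p) = 0$ if and only if $p \not\in W$.
\end{abs}

\begin{proposition} \label{source}
There is a connected component $Z$ of the fixed locus, disjoint from $W$, with the following properties:
\begin{enumerate}
\item $\varphi$ embeds $Z$ into $S$, and $\varphi(X_0 \setminus W) = \varphi(Z)$.
\item A chart at $z \in Z$ has coordinates $(x,h,t)$, where the $x_i$ have weight $0$ and the $h_j$ have weight $-1$. The functions $x_i$ and $y_j = th_j$ are coordinates on $S$ near $\varphi(z)$.
\item Every line bundle on $Z$ is numerically a multiple of $L|_Z = \varphi^*\sO(1)$.
\end{enumerate}
\end{proposition}

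\begin{proof}
Take a point of $X_0$ where some $s \in V$ does not vanish, and let $p$ be the limit of its orbit for $\lambda \to \infty$. In a chart at $p$, the function $s$ is bounded along the orbit and equals a non-zero multiple of $\lambda^{\mu(p)}$. Hence $\mu(p) = 0$. Let $Z$ be the component containing $p$. It does not meet $W$.

Let $z \in Z$. The map $\varphi \circ \iota_z$ is invariant and holomorphic at the origin, hence constant. But it is injective on the hyperplane $t = 1$. So $T_z^+$ is the $t$-axis, and the remaining coordinates $x_i$, $h_j$ have weights $0$ and $-w_j < 0$. Being invariant, $\varphi$ is a function of the $x_i$ and $y_j = t^{w_j}h_j$. Since $\varphi$ is an isomorphism on $X_t$ for $t \not= 0$, these are coordinates on $S$. Now
\[t\,\partial/\partial y_j = t^{1-w_j}\,\partial/\partial h_j\]
is holomorphic, so $w_j = 1$. This proves (2).

By (2), $\varphi|_Z$ is an immersion. It is injective, since $z$ is the limit of $(\varphi(z),t)$ for $t \to 0$. A neighborhood of $Z$ in $X_0$ is mapped to $\varphi(Z)$, hence so is the connected manifold $X_0 \setminus W$. This proves (1).

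Thus $\varphi$ gives a meromorphic retraction of $X_0$ onto $Z$, holomorphic near $Z$. Pulling back, we see that every divisor class on the projective manifold $Z$ comes from $H^2(X_0,\KQ) = \KQ\, c_1(L)$. This proves (3).
\end{proof}

We identify $Z$ with its image in $S$. If $\dim Z = n$, then $X_0 = Z = S$. In the next two sections we assume $\dim Z < n$.


\section{Straight curves}

\begin{abs} \label{straight}
{\bf The surface swept out by a curve.} Let $f: (\KC,0) \to (S,z)$ be a holomorphic germ with $z \in Z$. The class $\beta \in T_zS/T_zZ$ of $f'(0)$ will be called its {\em normal derivative}. For $0 < |t| < \varepsilon|u|$ put
\[F_f(u,t) = \big(f(t/u),\, t\big) \in S \times \KC^* \subset \X.\]
Then $F_f(\lambda u,\lambda t) = \lambda \cdot F_f(u,t)$. For $|u|$ large and $|t|$ small, $F_f$ takes values in a chart at $z$, where it is given by $x = x(f(t/u))$ and $h = y(f(t/u))/t$. So it extends holomorphically to $t = 0$, with $x = 0$ and $h = \beta/u$. By equivariance it extends to $t = 0$ for all $u \not= 0$, and this extension depends holomorphically on parameters.

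The map $u \mapsto F_f(u,0)$ depends only on $z$ and $\beta$, and it avoids $W$. For $\beta \not= 0$ it is a non-trivial orbit in $X_0$, and we denote its limit for $u \to 0$ by $p(\beta)$. This fixed point does not change when $\beta$ is multiplied by a non-zero scalar. If $f$ is defined on all of $\PN_1$, then $F_f$ is holomorphic on $\KC^2 \setminus \{0\}$.

\vspace{0.2cm}

We call $f$ {\em straight}, if it is not constant and $F_f$ extends holomorphically to $\KC^2$. In that case $\beta \not= 0$. Otherwise $F_f(0) = z \not\in W$, and the invariant map $\varphi \circ F_f$ would be holomorphic at the origin, hence constant. So $F_f(0) = p = p(\beta)$, and by equivariance
\[F_f = \iota_p \circ P,\]
where each component of $P: \KC^2 \to T_p^+$ is a homogeneous polynomial whose degree is the weight of that coordinate. The sections in $V$ pull back to forms of degree $\mu(p)$ without common zero outside the origin. Hence a straight germ extends to a map $\PN_1 \to S$ of degree $\mu(p)$. Composing with an automorphism of $\PN_1$ fixing $0$ amounts to a linear change of $(u,t)$ and preserves straightness.
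\end{abs}

\begin{lemma} \label{three}
\begin{enumerate}
\item For every $z \in Z$, every $\beta \not= 0$ in $T_zS/T_zZ$ is the normal derivative of a straight curve.
\item In a holomorphic family of non-constant maps $f_\sigma: \PN_1 \to S$ with $f_\sigma(0) \in Z$, the straight members form an open set, on which $F_{f_\sigma}(0)$ depends continuously on $\sigma$.
\item Let $f_\sigma$, $\sigma \in \KC$, be a holomorphic family of germs with the same base point $z$ and the same normal derivative $\beta \not= 0$. If $f_\sigma$ is straight for all $\sigma$ in a non-empty open set, then every $f_\sigma$ is straight. Moreover $F_{f_\sigma} = \iota_{p(\beta)} \circ P_\sigma$, where the coefficients of $P_\sigma$ are entire functions of $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
1.) Let $p = p(\beta)$, and let $w_i$ be the weights of the coordinates on $T_p^+$ other than $t$. The orbit defined by $\beta$ has the form $u \mapsto \iota_p((c_iu^{w_i})_i, 0)$. Put
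\[F(u,t) = \iota_p\big((c_iu^{w_i})_i,\, t\big) \quad \mbox{ and } \quad f(s) = \varphi(F(1,s)).\]
Then $f$ is holomorphic at $0$ with $f(0) = z$, and $F = F_f$ by equivariance. Comparing the values on $t = 0$, we see that $f$ has normal derivative $\beta$.

2.) Assume that $f_{\sigma_0}$ is straight. Then $F_{f_{\sigma_0}}$ maps a small sphere around $0 \in \KC^2$ into a chart at $F_{f_{\sigma_0}}(0)$. The same holds for $F_{f_\sigma}$, if $\sigma$ is close to $\sigma_0$. By Hartogs' theorem and the maximum principle, $F_{f_\sigma}$ extends to the ball with values in the chart, continuously in $\sigma$.

3.) Choose $u_0 \not= 0$ so small that the common orbit $F_{f_\sigma}(u,0)$ stays in a chart at $p = p(\beta)$ for $0 < |u| \le |u_0|$. A coordinate of weight $w$ of this chart, composed with $F_{f_\sigma}$, has near $(u_0,0)$ an expansion
\[\sum_{k \ge 0} c_k(\sigma)\, u^{w-k}\, t^k\]
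with entire functions $c_k$. By \ref{straight} and the identity theorem, $f_\sigma$ is straight if and only if, for every coordinate, $c_k(\sigma) = 0$ whenever $w \le 0$ or $k > w$. These equations hold on an open set, hence for all $\sigma$. The remaining $c_k$ are the coefficients of $P_\sigma$.
\end{proof}

The curves given by (1) may have any degree. We now deform and split them inside $S$.

\begin{proposition} \label{oneline}
There exists a straight line.
\end{proposition}

\begin{proof}
Let $f: \PN_1 \to S$ be straight, $f(0) = z$ and $f'(0) = v$. With the chart $e$ from \ref{charts}, define
\[f_\sigma(s) = e\big(\sigma^{-1} e^{-1}(f(\sigma s))\big) \quad (\sigma \not= 0), \qquad f_0(s) = e(sv).\]
This is a holomorphic family of germs with derivative $v$, and $f_1 = f$. For $\sigma \not= 0$ it is a holomorphic family of maps $\PN_1 \to S$, since homotheties extend to $S$. By Lemma~\ref{three}~(2) and (3), $f_0$ is straight.

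Write $v = v_1 + v'$ as in \ref{charts}, and consider
\[g_c(s) = e\Big(\frac{s}{1+cs}\, v_1 + s\, v'\Big), \qquad c \in \KC.\]
This is again a holomorphic family of maps $\PN_1 \to S$ with derivative $v$, and $g_0 = f_0$. By the same lemma all $g_c$ are straight, and $F_{g_c} = \iota_p \circ P_c$ with $P_c$ holomorphic in $c$. The map
\[\Psi(u_1,u,t) = \Big(e\Big(\frac{t}{u_1}\, v_1 + \frac{t}{u}\, v'\Big),\, t\Big)\]
is holomorphic on $\KC^2 \times \KC^*$, and $F_{g_c}(u,t) = \Psi(u+ct,u,t)$. Therefore $\Psi = \iota_p \circ \widetilde{P}$, where
\[\widetilde{P}: \KC^2 \times \KC^* \longrightarrow T_p^+, \qquad \widetilde{P}(u_1,u,t) = P_{(u_1-u)/t}(u,t)\]
is holomorphic.

The computation in \ref{straight} shows that $\Psi$ extends holomorphically to the points with $t = 0$ and $u_1u \not= 0$. For small $u_0 \not= 0$ it maps a polydisc around $(u_0,u_0,0)$ into a chart at $p$. There its coordinates of positive weight agree with $\widetilde{P}$ where $|u_1-u| < |t|$ and $t$ is small, hence wherever $t \not= 0$. So $\widetilde{P}$ extends holomorphically near $(u_0,u_0,0)$. By the remark in \ref{recognize} it extends to $\KC^3$, and then so does $\Psi$.

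Let $\xi$ be the vector field on $S$ generating the translation by $v'$. The field $t\xi$ is holomorphic on $\X$ and tangent to the compact fibers. Its flow at time $-1$ is an automorphism $\theta$ of $\X$, which acts on $X_t$, $t \not= 0$, as the translation by $-tv'$. Hence
\[\theta\big(\Psi(u_1,1,t)\big) = \Big(e\Big(\frac{t}{u_1}\, v_1\Big),\, t\Big)\]
extends holomorphically to all $(u_1,t) \in \KC^2$. This says that the line $s \mapsto e(sv_1)$ is straight.
\end{proof}


\section{Lines meeting $Z$}

Let $M$ be the set of fixed points $p$ with $\mu(p) = 1$. It is a union of components of the fixed locus, hence compact. For $z \in Z$ we put
\[\sC'_z = \sC_z \cap {\bf P}(T_zZ).\]

\begin{abs} \label{linear}
{\bf The linear spaces $\Lambda_p$.} Let $p \in M$. The sections in $V$ restrict on $T_p^+$ to polynomials of weight one, that is, to linear forms in the coordinates of weight one. So $\varphi \circ \iota_p$ is given by a linear map $j: T_p^+ \to V^*$. The kernel of $j$ lies in $\{t = 0\}$, since $W \subset X_0$. It is then zero, since $\varphi \circ \iota_p$ is injective on $\{t = 1\}$. Hence all weights of $T_p^+$ are one, and $\iota_p(T_p^+ \setminus \{0\})$ does not meet $W$. We obtain a linear subspace and a hyperplane in it,
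\[\Lambda_p = {\bf P}(j(T_p^+)) \subset S, \qquad \Lambda'_p = {\bf P}(j(T_p^+ \cap \{t = 0\})) \subset Z,\]
where the last inclusion follows from Proposition~\ref{source}~(1). As $j$ is the derivative of the sections at $p$, both spaces depend continuously on $p \in M$.

A line joining a point $[j(a)]$ of $\Lambda'_p$ to a point $[j(c)]$ of $\Lambda_p \setminus \Lambda'_p$, where $t(c) = 1$, is straight: the extension is $(u,t) \mapsto \iota_p(ua+tc)$. In particular such a line is not tangent to $Z$, so
\begin{equation} \label{trans}
T_z\Lambda_p \cap T_zZ = T_z\Lambda'_p \quad \mbox{ for } z \in \Lambda'_p.
\end{equation}
Conversely, by \ref{straight}, a straight line with normal derivative $\beta$ is of this form for $p = p(\beta) \in M$.
\end{abs}

\begin{proposition} \label{alllines}
Every line through a point $z \in Z$ with direction $\alpha \in \sC_z \setminus \sC'_z$ is straight. The dimension $b$ of the corresponding space $\Lambda_p$ does not depend on $z$ and $\alpha$.
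\end{proposition}

\begin{proof}
The pairs $(z,\alpha)$ form a connected manifold, namely the complement of a proper subvariety in a bundle over $Z$ with fiber $\sC_z$. The straight ones form a non-empty open subset, by Proposition~\ref{oneline} and Lemma~\ref{three}~(2).

Let $(z,\alpha)$ be a limit of straight pairs $(z_i,\alpha_i)$, with corresponding points $p_i \in M$. We may assume $p_i \to p \in M$. Then $z \in \Lambda'_p$, and the limit line lies in $\Lambda_p$. It does not lie in $\Lambda'_p \subset Z$, since $\alpha \not\in \sC'_z$. By \ref{linear} it is straight. So the subset is closed as well. The last assertion follows, since $p$ depends continuously on $(z,\alpha)$.
\end{proof}

\begin{corollary} \label{convex}
Let $z \in Z$.
\begin{enumerate}
\item $\sC'_z$ is the set of directions of the lines through $z$ contained in $Z$.
\item If $S$ is a Lagrangian Grassmannian, then $b = 1$.
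\item If $b \ge 2$, then $F = T_zZ$ satisfies the assumptions of Proposition~\ref{grading}, with $k = b-1$.
\end{enumerate}
\end{corollary}

\begin{proof}
1.) The set $\sC_z \setminus \sC'_z$ is dense in $\sC_z$. As in the last proof, a line with direction in $\sC'_z$ therefore lies in some $\Lambda_p$ with $z \in \Lambda'_p$. By (\ref{trans}) it lies in $\Lambda'_p \subset Z$. The converse is clear.

2.) The linear space ${\bf P}(T_z\Lambda_p) \subset \sC_z$ has dimension $b-1$, and a second Veronese variety contains no lines.

3.) We use the same letter for a point of $\sC_z$ and a vector representing it. Let $\alpha, \alpha' \in \sC_z \setminus \sC'_z$ with $\alpha - \alpha' \in F$. The two lines have the same normal derivative $\beta$. Hence
\begin{equation} \label{same}
\alpha, \alpha' \in T_z\Lambda_p \quad \mbox{ for } p = p(\beta),
\end{equation}
and $\alpha, \alpha'$ are equal or adjacent.

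If $\tau \in \sC'_z$ is adjacent to $\alpha$, apply this to $\alpha' = \alpha + \tau$. Together with (\ref{trans}) it gives $\tau \in T_z\Lambda'_p$. Conversely, every point of ${\bf P}(T_z\Lambda'_p)$ lies in $\sC'_z$ and is adjacent to $\alpha$. This space has dimension $b-2$, which proves (b).

For (a), let $\tau,\gamma \in \sC'_z$ be distinct and not adjacent. Let $q$ be the symmetric bilinear form defining $Q = Q(\tau,\gamma)$ in its span. The vector $\delta = \tau + \gamma \in F$ has $q(\delta,\delta) \not= 0$. Assume $Q \not\subset \sC'_z$. Since $Q$ is irreducible, there is $\alpha \in Q \setminus \sC'_z$ with $q(\alpha,\delta) \not= 0$. Its reflection
\[\alpha' = \alpha - 2\,\frac{q(\alpha,\delta)}{q(\delta,\delta)}\,\delta\]
lies on $Q$, with $\alpha - \alpha' \in F$ and $q(\alpha,\alpha') \not= 0$. So the line joining $\alpha$ and $\alpha'$ is not contained in $Q$, and hence not in $\sC_z$. This contradicts (\ref{same}).
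\end{proof}

We now bring in $b_2(X_0) = 1$.

\begin{proposition} \label{span}
If $b = 1$, then $Z$ is a point. If $b \ge 2$, then $\sC'_z$ spans $T_zZ$ for general $z \in Z$.
\end{proposition}

\begin{proof}
1.) Let $b = 1$, and let $p \in M$ belong to a straight line with normal derivative $\beta$. A chart at $p$ has exactly two coordinates $u,t$ of positive weight. The sections in $V$ have weight one, hence vanish on $\{u = t = 0\}$. Therefore $W$ contains a prime divisor $D$ of $X_0$ through $p$. The closure of the orbit defined by $\beta$ is a compact curve which meets $D$ and is not contained in it. So the class of $D$ is not zero and spans $H^2(X_0,\KQ)$. Since $D \cap Z = \emptyset$, the ample line bundle $L|_Z$ is numerically trivial. Hence $Z$ is a point.

\vspace{0.2cm}

2.) Let $b \ge 2$. Then $Z$ is covered by lines, and it is a Fano manifold by Proposition~\ref{source}~(3). Over a dense Zariski open set $Z^0 \subset Z$, the linear spans of the $\sC'_z$ form a subbundle of $T_Z$. It extends to a saturated subsheaf $\sD \subset T_Z$. Shrinking $Z^0$, we may assume that all lines in $Z$ meeting $Z^0$ are free. Then $\sC'_z$ is smooth for $z \in Z^0$, by Corollary~\ref{convex}~(1). A general line $l \subset Z$ meeting $Z^0$ avoids the locus where $T_Z/\sD$ is not locally free, which has codimension at least two (see \cite{Kollar}, II.3). Write
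\[T_Z|_l = \sO(2) \oplus \sO(1)^{\oplus a} \oplus \sO^{\oplus a'}.\]

We use Mok's observation that the second fundamental form is parallel along $l$ (\cite{Mok}). For every $z \in l$, the directions of the deformations of $l$ in $Z$ through $z$ form a germ of a submanifold of ${\bf P}(T_zZ)$, depending holomorphically on $z$. Its tangent and normal spaces at the point $\tau = T_zl$ form the bundles $\sO(-1)^{\oplus a}$ and $\sO(-2)^{\oplus a'}$ on $l$. The second fundamental forms give a homomorphism
\[{\rm Sym}^2\big(\sO(-1)^{\oplus a}\big) \longrightarrow \sO(-2)^{\oplus a'},\]
which must be constant. Consequently the second osculating spaces form a subbundle $E \subset T_Z|_l$ with trivial quotient.

Let $z \in l \cap Z^0$. By Corollary~\ref{convex}~(3), every point of $\sC'_z$ other than $\tau$ is joined to $\tau$ by a line or a smooth quadric inside $\sC'_z$. The span of such a line or quadric is contained in the second osculating space of $\sC'_z$ at $\tau$. Hence $E_z = \sD_z$, and $(T_Z/\sD)|_l$ is trivial.

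By Proposition~\ref{source}~(3), $\det(T_Z/\sD)$ is numerically trivial, hence trivial, as $Z$ is Fano. If $T_Z/\sD$ had rank $r > 0$, we would get a non-zero holomorphic $r$-form on $Z$, contradicting Kodaira vanishing. Therefore $\sD = T_Z$.
\end{proof}


\section{The central fiber}

\begin{theorem} \label{main}
Let $S$ be an irreducible Hermitian symmetric space of compact type and $\X \to \Delta$ a smooth family of compact complex manifolds with $X_t \simeq S$ for $t \not= 0$. If the family has a simple pole, then $X_0 \simeq S$.
\end{theorem}

\begin{proof}
By \cite{Siu} and \cite{Hwang} we may assume that $S$ is neither a projective space nor a quadric. Let $Z$ be as in Proposition~\ref{source}. We have already settled the case $\dim Z = n$, so let $d = \dim Z < n$.

For general $z \in Z$ there is a one-parameter subgroup of $H_z$ acting trivially on $T_zZ$ and with weight one on a complement. Indeed, if $b = 1$, then $Z$ is a point by Proposition~\ref{span}, and we take the scalars. If $b \ge 2$, combine Corollary~\ref{convex} with Propositions~\ref{grading} and \ref{span}.

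The group $H$ has only finitely many conjugacy classes of one-parameter subgroups with weights $0$ and $1$. So over some non-empty open subset of $Z$ the subspaces $T_zZ$ belong to a single $H$-orbit. Near a point $z$ of this subset we can therefore choose a holomorphic frame $e_1, \dots, e_n$ of $T_S$, belonging to the $H$-structure, such that $e_1, \dots, e_d$ span $T_Z$ along $Z$ and such that, in this frame,
\[{\rm diag}(\underbrace{1, \dots, 1}_{d}, t, \dots, t) \in H \quad \mbox{ for all } t \not= 0.\]
Then
\[e_1, \dots, e_d, \; te_{d+1}, \dots, te_n\]
belongs to the $H$-structure of $X_t$ for $t \not= 0$.

Use the coordinates of Proposition~\ref{source}~(2), in which $Z = \{y = 0\}$ and $\partial/\partial y_j = t^{-1}\partial/\partial h_j$. For $i \le d$, the coefficients of the $\partial/\partial y_j$ in $e_i$ vanish on $Z$, so they lie in the ideal generated by the functions $th_j$. Hence all $n$ vector fields are holomorphic on $\X$ near $z$. At $z$, the first $d$ of them span the space of the $\partial/\partial x_i$, and the others span the space of the $\partial/\partial h_j$. They form a frame of the relative tangent bundle, so the $H$-structure extends to a neighborhood of $z$ in $\X$. By \ref{recognize}, $X_0 \simeq S$.
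\end{proof}

\begin{corollary} \label{cone}
Let $Z \subset S$ be an irreducible subvariety. Assume that a smooth family $\X \to \Delta$ of compact complex manifolds is obtained from the blow-up of $S \times \Delta$ along $Z \times \{0\}$ by a bimeromorphic map which is an isomorphism over $\Delta^*$, and that $X_0$ is the transform of the exceptional divisor dominating $Z$. Then $X_0 \simeq S$.
\end{corollary}

\begin{proof}
Near a smooth point write $Z = \{y = 0\}$ in coordinates $(x,y)$. Then $(x,\, y/t,\, t)$ are coordinates at a general point of the exceptional divisor, and hence at a general point of $X_0$. For every vector field $\xi$ on $S$, the meromorphic field $t\xi$ is holomorphic in these coordinates, hence on $\X$. So the family has a simple pole.
\end{proof}

\begin{example} \label{jumps}
Neither assumption on $S$ can be dropped. Let $S = \PN_1 \times \PN_1$, which is symmetric but reducible, and let $Z$ be the diagonal. Blow up $Z \times \{0\}$ in $S \times \Delta$ and contract the strict transform of $S \times \{0\}$ along one of its rulings. The result is a smooth family with a simple pole, whose central fiber is the second Hirzebruch surface.

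The Grassmannian $S$ of lines on the five-dimensional quadric has $b_2 = 1$, but is not symmetric. It contains the adjoint variety $Z$ of $G_2$. The deformation to the normal cone of $Z$ leads to the family of Pasquier and Perrin, whose central fiber is a non-homogeneous horospherical variety (\cite{PP}, \cite{Kuz}).
\end{example}

\begin{remark} \label{higher}
The simple pole gave us the $\KC^*$-action and the equality of the weights along $Z$. We used them to produce straight curves, to make the orbit $F_f(u,0)$ depend on the first derivative of $f$ only, and to obtain the compact set $M$. For poles of higher order the proof of Lemma~\ref{action} breaks down, and we do not know a substitute for these steps.
\end{remark}


\end{document}
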